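# Edges, Heegaard surfaces and singularities of normal pseudomanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basak and Swartz described the normal 3-pseudomanifolds whose $g_2$ equals that of a vertex link. We extend their structure theorem to all dimensions and to links of higher-dimensional faces. In dimension three, with at most four singularities, we prove that the excess $g_2(\Delta)-g_2(\operatorname{lk}u)$ is at least $10$, $6$, $3$ or $1$ times a tunnel number, according to the number of singularities. All four constants are optimal. We answer three problems of Basak and Swartz, and we answer in every dimension Zheng's question on pseudomanifolds with $g_2=3$.

## 1. Introduction

A *normal $d$-pseudomanifold* is a finite connected pure $d$-dimensional simplicial complex in which every $(d-1)$-face lies in exactly two facets and every face of codimension at least two has a connected link. Write $G(\Delta)$ for the graph of $\Delta$, and put
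$$g_2(\Delta)=f_1-(d+1)f_0+\tbinom{d+2}{2}.$$
For a closed connected surface $K$ put $b(K)=\dim H_1(K;\mathbb F_2)$, so that $g_2(K)=3b(K)$.

Kalai [K] and Fogelsanger [F] proved that $g_2(\Delta)\ge g_2(\operatorname{lk}\sigma)$ whenever $\dim\operatorname{lk}\sigma\ge2$. If equality holds for some $\sigma\neq\emptyset$, then $\Delta$ is *relatively minimal*.

A vertex is *singular* if its link is not a sphere. A *pseudocompression body* is a connected compression body with each boundary component coned off. For a multiset $\mathcal S$ of surfaces, $\Gamma(\mathcal S)$ is the least $g_2$ of a normal 3-pseudomanifold whose multiset of singular links is $\mathcal S$.

### Previous results

Basak and Swartz [BS] proved three results in dimension three.

1. Up to facet subdivisions, a relatively minimal complex has the graph of a vertex star (Theorem 5.9).
2. A relatively minimal complex with at most two singularities is a pseudocompression body (Theorems 6.1 and 6.2).
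3. A non-sphere with $g_2=3$ is, up to facet subdivisions, a one-vertex suspension of a triangulated $\mathbb{RP}^2$ (Theorem 7.1).

The strongest later results that I know of are these.

- Basak, Gupta and Sarkar [BGS1] gave a combinatorial description of the 3-dimensional complexes with $g_2(\Delta)\le g_2(\operatorname{lk}u)+9$ that have one singularity, or two of which one is $\mathbb{RP}^2$. With one singularity, $\Delta$ is a coned-off handlebody.
- In [BGS2] they described the relatively minimal complexes with $n=3$ or $4$ singularities, provided that $n-2$ of these are $\mathbb{RP}^2$.
- Basak, Saha and Sarkar [BSS] treated dimension four, with at most two singularities and an additional hypothesis on $g_3$.
- Zheng [Z] asked whether $S^{d-3}*\mathbb{RP}^2$ is the only non-spherical type with $g_2=3$. Basak and Sarkar [BSa] proved that homology manifolds with $g_2=3$ are spheres. They answered Zheng's question when neither the complex nor any vertex link has a missing facet.
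- Murai and Novik [MN1] proved $g_2(\Delta)\ge\binom{d+2}2\operatorname{rank}\pi_1(\Delta)$.

### New results

**Theorem A.** *Let $\Delta$ be a normal $d$-pseudomanifold, $d\ge3$. Let $\sigma$ be a nonempty face with $\dim\operatorname{lk}\sigma\ge2$, and put $\delta=g_2(\Delta)-g_2(\operatorname{lk}\sigma)$.*

*(a) If some vertex lies outside $\operatorname{st}\sigma$, then some such vertex has degree at most $d+1+\delta$.*

*(b) $\delta=0$ if and only if $\Delta$ is obtained by facet subdivisions from a normal pseudomanifold $\Delta'$ with $G(\Delta')=G(\operatorname{st}(\sigma,\Delta'))$.*

For the main result, let $d=3$. Fix a vertex $u$ and a set $W$ of $k$ other vertices such that every singular vertex lies in $\{u\}\cup W$. Write $K_x=\operatorname{lk}x$.

Removing small open conical neighbourhoods of $u$ and of the vertices of $W$ leaves a compact 3-manifold $M$. It is a cobordism from $K_u$ to $\bigsqcup_{w\in W}K_w$. The *tunnel number* $\tau$ is the least number of 1-handles in a handle decomposition of this cobordism without 0-handles. Equivalently, a minimal Heegaard surface $\Sigma$ separating $K_u$ from the other boundary components has $b(\Sigma)=b(K_u)+2\tau$.

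**Theorem B.** *If $k\le3$, then*
$$g_2(\Delta)\ \ge\ g_2(\operatorname{lk}u)+\binom{5-k}{2}\,\tau .$$
*For each $k\in\{0,1,2,3\}$, equality occurs with $\tau=1$.*

With two singularities, the inequality reads $g_2(\Delta)\ge 3b(\Sigma)$.

**Corollary C.** *If $k\le 3$ and $g_2(\Delta)-g_2(\operatorname{lk}u)<\binom{5-k}2$, then $\Delta$ is a pseudocompression body. Each of these four thresholds is optimal. In particular, every relatively minimal normal 3-pseudomanifold with at most four singularities is a pseudocompression body.*

This answers [BS, Problem 6.4], with no restriction on the singular links. The last sentence fails for five singularities [BS, §6].

**Corollary D.** *Let the $K_i$ be non-spherical closed connected surfaces. Put $b_i=b(K_i)$, and assume that $b_1\ge b_2\ge\cdots$ and that $\sum b_i$ is even, as is necessary.*

*(a) If $K_1$ is orientable and $K_2$ is not, then $\Gamma(\{K_1,K_2\})=3b_1+6$.*

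*(b) $\Gamma(\{K_1,K_2,K_3\})\ge\max\{3b_1,\frac32(b_1+b_2+b_3)\}$. Equality holds if all three surfaces are non-orientable, or if all are orientable with even total genus.*

Part (a) solves [BS, Problem 6.3], which was the only case of two singularities left open there. Section 7 also answers [BS, Problem 5.5].

For a complex $\Lambda$ with a vertex $w$, and a new vertex $i$, the *one-vertex suspension at $w$* is $(i*\Lambda)\cup(w*\{\rho\in\Lambda:w\notin\rho\})$.

**Theorem E.** *Let $\Delta$ be a normal $d$-pseudomanifold with $d\ge3$ and $g_2(\Delta)=3$ that is not a sphere. Then $\Delta$ is obtained from a triangulation $K$ of $\mathbb{RP}^2$ by $d-2$ one-vertex suspensions followed by facet subdivisions. Each suspension is taken at a vertex of $K$ adjacent to all other vertices. In particular, $|\Delta|\cong S^{d-3}*\mathbb{RP}^2$.*

### Sources of the methods

Morse theory for vertex orderings goes back to Brehm and Kühnel [BK], and averaging over orderings to Bagchi and Datta [BD]. Murai [M] and Murai–Novik [MN1, MN2] bounded these averages using rigidity. The case $k=0$ of Theorem B is an adaptation of their argument.

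For $k=1,2$ the vertices of $W$ must be placed last, and deleting them destroys the rigidity of the links. Controlling this loss is the main work.

Theorem A(b) is closely related to the characterization of redundant edges in [CJT]. Our proof is direct, and borrows a device from the usual proof of Dirac's theorem on chordal graphs.

## 2. Rigidity

All frameworks are generic. Let $s_j(X)$ be the dimension of the stress space of a graph $X$ in $\mathbb R^j$. It is monotone under inclusion of graphs. Write $x^+=\max(x,0)$. We use the following standard facts; see [K, F] and [BS, §4].

- The graph of a normal $j$-pseudomanifold, $j\ge2$, is $(j+1)$-rigid.
- A graph $X$ is $j$-rigid if and only if its cone $w*X$ is $(j+1)$-rigid, and $s_{j+1}(w*X)=s_j(X)$. Hence deleting a vertex from a $j$-rigid graph leaves a $(j-1)$-rigid graph.
- A $j$-rigid graph is $(j-1)$-rigid, and it cannot be disconnected by deleting fewer than $j$ vertices.
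- The union of two $j$-rigid graphs with at least $j$ common vertices is $j$-rigid.
- If $X$ has $e$ edges and $n\ge j$ vertices, then $s_j(X)\ge e-jn+\binom{j+1}2$, with equality if $X$ is $j$-rigid.
- Adding an edge between two vertices of a $j$-rigid subgraph raises $s_j$ by one. Adding a new vertex with $r$ edges raises $s_j$ by at most $(r-j)^+$, with equality if its neighbours lie in a $j$-rigid subgraph.

In particular, let $T$ be a connected set of vertices in a normal $d$-pseudomanifold, $d\ge3$. Then $\bigcup_{x\in T}G(\operatorname{st}x)$ is $(d+1)$-rigid, because the stars of adjacent vertices share a facet.

## 3. Proof of Theorem A

**(a)** First let $\sigma=\{u\}$. Choose a maximal connected vertex set $T\ni u$ such that some vertex is neither in $T$ nor adjacent to $T$. Let $Z\neq\emptyset$ be the set of these vertices, and let $Y$ be the complement of $T\cup Z$.

By maximality, every vertex of $Y$ is adjacent to every vertex of $Z$. Since $Y$ separates $T$ from $Z$, we have $|Y|\ge d+1$.

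The graph $H=\bigcup_{x\in T}G(\operatorname{st}x)$ is $(d+1)$-rigid, has vertex set $T\cup Y$, and contains $G(\operatorname{st}u)$. So $s_{d+1}(H)\ge g_2(\operatorname{lk}u)$. Counting the edges that meet $Z$ gives
$$\delta\ge(|Y|-d-1)|Z|+e(Z),$$
where $e(Z)$ is the number of edges inside $Z$. Every vertex of $Z$ therefore has degree at most $|Y|+e(Z)\le d+1+\delta$.

For $|\sigma|\ge2$ we use induction on $|\sigma|$. Pick $u\in\sigma$ and put $\delta'=g_2(\Delta)-g_2(\operatorname{lk}u)\le\delta$. If some vertex lies outside $\operatorname{st}u$, apply the first case.

Otherwise exactly $\delta'$ edges lie outside $\operatorname{st}u$. Induction applied to the face $\sigma\setminus u$ of $\operatorname{lk}u$ gives a vertex outside $\operatorname{st}\sigma$ whose degree in $\operatorname{lk}u$ is at most $d+\delta-\delta'$. Its degree in $\Delta$ is at most $d+1+\delta$.

**(b)** Let $\delta=0$. If all vertices lie in $\operatorname{st}\sigma$, then $G(\Delta)=G(\operatorname{st}\sigma)$ by counting edges.

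Otherwise, (a) gives a vertex $z\notin\operatorname{st}\sigma$ whose link is the boundary of a $d$-simplex $\rho$. We have $\rho\notin\Delta$, since otherwise $\Delta=\partial(\rho\cup z)$ and $z\in\operatorname{st}\sigma$. Replacing $\operatorname{st}z$ by $\rho$ undoes a facet subdivision. It leaves $\operatorname{st}\sigma$ unchanged, because $\sigma\not\subset\rho$. Now use induction on the number of vertices.

Conversely, facet subdivisions change neither $g_2(\Delta)$ nor $g_2(\operatorname{lk}\sigma)$. ∎

## 4. Orderings and handles

In Sections 4–6 we work in the setting of Theorem B. Put $G=G(\Delta)$ and $\delta=g_2(\Delta)-g_2(K_u)$. Let $V'$ be the set of vertices outside $\{u\}\cup W$. They are all nonsingular.

We consider orderings of the vertices in which $u$ is first and the vertices of $W$ are last. The *lower link* of $v\in V'$ is the subcomplex of $K_v$ induced on the vertices preceding $v$. Let $c_v\ge0$ be its number of components, and put
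$$\mu=\sum_{v\in V'}(c_v-1).$$

**Lemma 1.** *If $k\le3$, then $\tau\le\mu$ for every such ordering.*

*Proof.* Let $B_x$ be the closed star of $x$ in the barycentric subdivision. Start with $B_u\cap M\cong K_u\times I$, and add the balls $B_v$, $v\in V'$, in order. The ball $B_v$ is attached along a subsurface $R$ of $\partial B_v\cong K_v$, namely a regular neighbourhood of the lower link.

If $R=\emptyset$, then $B_v$ is a 0-handle. If $R=\partial B_v$, it is a 3-handle. Otherwise, enlarge $R$ to a disc by adding $c_v-1$ bands that connect it and then all but one of the complementary discs. Thickening shows that attaching $B_v$ amounts to attaching $c_v-1$ 1-handles and some 2-handles.

It remains to add $M\cap\bigcup_{w\in W}B_w$. The complex induced on $W$ is a graph or a single triangle. In the first case, the pieces $M\cap B_w\cong K_w\times I$ meet in disjoint discs dual to its edges. In the second case, two pieces meet in a disc, and the third meets their union in a disc. So this part of $M$ is $\bigsqcup K_w\times I$ with 1-handles attached. Turned upside down, it contributes only 2-handles.

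The number of 1-handles minus the number of 0-handles is thus $\mu$. Since $M$ is connected, every 0-handle can be cancelled against a 1-handle. ∎

**Proof of the inequality in Theorem B for $k=3$.** The graph $G-W$ is connected. Order its vertices as $u=v_0,v_1,\dots$ so that each $v_i$ with $i\ge1$ has an earlier neighbour. Then every graph $H_i=\bigcup_{j\le i}G(\operatorname{st}v_j)$ is 4-rigid.

For each $v\in V'$, consider the $c_v-1$ components of its lower link that do not contain its earliest neighbour. In each of them take the earliest vertex $x$, and mark the edge $xv$. This marks $\mu$ distinct edges.

Let $xv$ be marked, with $x=v_i$. Both $x$ and $v$ have a neighbour preceding $x$, so both are vertices of $H_{i-1}$. The edge $xv$ lies in $H_i$. It does not lie in $H_{i-1}$, because a triangle $v_jxv$ with $j<i$ would contradict the choice of $x$.

Hence $s_4(H_i)-s_4(H_{i-1})$ is at least the number of marked edges whose earlier end is $v_i$. Summing over $i$ gives $\delta\ge\mu\ge\tau$. ∎

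## 5. Components of a random induced subgraph

Let $H$ be a graph with a set $Q$ of *pinned* vertices, and let $n=|V(H)\setminus Q|$. Let $m_j=m_j(H,Q)$ be the dimension of the space of infinitesimal motions of $H$ in $\mathbb R^j$ that vanish on $Q$. Trivial motions are counted.

For $T\subseteq V(H)$, let $\kappa(T)$ be the number of components of $H[T]$ that are disjoint from $Q$. Let $\mathbb E_t$ denote expectation when each vertex belongs to $T$ independently with probability $t$.

The next lemma extends the Betti number estimate of [M] to graphs that need not be rigid.

**Lemma 2.** $\displaystyle 60\int_0^1\mathbb E_t\kappa\,dt\le 3n+15m_1+3m_2+2m_3.$

*Proof.* By adding isolated pinned vertices, we may assume that $h=|V(H)|\ge4$. Let $U$ be the real vector space with basis $e_x$, $x\in V(H)$. Let $F$ have basis $f_x$, $x\notin Q$, and put $f_x=0$ for $x\in Q$. Let $\mathcal R\subseteq U\otimes F$ be spanned by the elements
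$$e_x\otimes f_x\quad(x\in V(H)),\qquad e_y\otimes f_x+e_x\otimes f_y\quad(xy\in E(H)).$$
Put $\mathcal M=(\Lambda U\otimes F)/(\Lambda U\wedge\mathcal R)$, and let $\mathcal M_l$ be its part of exterior degree $l$.

*Step 1: $\mathcal M$ counts components.* Give $e_x$ and $f_x$ the multidegree $x$. The relations are homogeneous, and those of the first kind kill every multidegree that is not squarefree.

In multidegree $T\subseteq V(H)$ the generators are $\gamma_x=\iota_x(e_T)\otimes f_x$ for $x\in T$, where $\iota_x$ is contraction. We have $\gamma_x=0$ for $x\in Q$, and the relations say that $\gamma_x=\gamma_y$ for each edge $xy$ of $H[T]$. Hence
$$\dim\mathcal M_l=\sum_{|T|=l+1}\kappa(T).$$

*Step 2: ranks.* Take a generic placement $(p_1,p_2,p_3)$ of $H$ in $\mathbb R^3$. Define linearly independent functionals on $U$ by $\theta_0(e_x)=1$ and $\theta_j(e_x)=p_j(x)$.

The space $\mathcal R$ is also spanned by the $e_x\otimes f_x$ and the elements $(e_x-e_y)\otimes(f_x-f_y)$ for $xy\in E(H)$. Under $(\theta_0,\dots,\theta_j)\otimes\mathrm{id}$, the latter map to the rows of the pinned rigidity matrix in $\mathbb R^j$, with zero $\theta_0$-component. So this map has rank $n+(jn-m_j)$ on $\mathcal R$, where $m_0=0$.

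Let $F_j\subseteq F$ be the image under $\theta_j\otimes\mathrm{id}$ of the subspace of $\mathcal R$ killed by $\theta_0,\dots,\theta_{j-1}$. The dimensions $\rho_j=\dim F_j$ are
$$\rho_0=n,\qquad\rho_j=n-m_j+m_{j-1}\quad(1\le j\le3).$$

*Step 3: a spanning set.* Choose a basis $\xi_0,\dots,\xi_{h-1}$ of $U$ whose first four coordinate functionals are $\theta_0,\dots,\theta_3$. Choose a basis $\zeta_1,\dots,\zeta_n$ of $F$ such that each $F_j$ projects isomorphically onto the first $\rho_j$ coordinates. A generic basis has this property.

Put $J_i=\{j:\rho_j\ge i\}$, so that $0\in J_i$. For $j\in J_i$, the space $\mathcal R$ contains an element of the form
$$\xi_j\otimes\zeta_i+(\text{terms }\xi_j\otimes\zeta_{i'}\text{ with }i'>i)+(\text{terms in }\xi_{j'}\otimes F\text{ with }j'>j).$$
If $j\in S\cap J_i$, multiply this element by $\xi_{S\setminus j}$. This expresses $\xi_S\otimes\zeta_i$ in $\mathcal M$ through monomials with a lexicographically larger pair $(\sum_{s\in S}s,\ i)$.

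So the monomials with $S\cap J_i=\emptyset$ span $\mathcal M$, and $\dim\mathcal M_l\le\sum_i\binom{h-|J_i|}{l}$. Multiplying by $t^{l+1}(1-t)^{h-l-1}$ and summing over $l$ gives
$$\mathbb E_t\kappa\le\sum_{i=1}^n t(1-t)^{|J_i|-1}.$$

*Step 4: integration.* Put $(\beta_1,\beta_2,\beta_3)=(20,5,2)$. For $0\le\lambda\le3$ we have $60\int_0^1t(1-t)^\lambda dt=30-\sum_{j=1}^\lambda\beta_j$. Since the $\beta_j$ decrease,
$$60\int_0^1\mathbb E_t\kappa\,dt\le\sum_i\Big(30-\sum_{j\in J_i\setminus\{0\}}\beta_j\Big)=30n-20\rho_1-5\rho_2-2\rho_3 .$$
Substituting the values of $\rho_j$ proves the lemma. ∎

## 6. The inequality in Theorem B for $k\le2$

### 6.1 The averaged bound

Let $P=G(\operatorname{st}u)$. Call a vertex or edge of $G$ *outer* if it is not in $P$. Then
$$\delta=\#\{\text{outer edges}\}-4\,\#\{\text{outer vertices}\}.$$
Put
$$\varepsilon=\#\{\text{outer edges meeting }W\}-4\,\#\{\text{outer vertices in }W\}.$$

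Let $L_v=G(K_v)$. For $v\in V'$, let $Q_v$ be the set of vertices $x$ such that $vx$ is an edge of $P$. If $v$ is outer, then $Q_v=\emptyset$. Otherwise $Q_v$ consists of $u$ and its neighbours in $L_v$, so $|Q_v|\ge4$.

For $j\le3$, rigidity shows that $m_j(L_v,Q_v)$ equals $\binom{j+1}2$ if $v$ is outer, and $0$ otherwise. Define
$$\varphi_j(v)=m_j(L_v-W,\ Q_v\setminus W)-m_j(L_v,Q_v).$$
Since $L_v-W$ is connected, $\varphi_1(v)=0$.

Order $V'$ by independent uniform times in $[0,1]$. If $v$ has time $t$, then each vertex of $L_v-W$ other than $u$ precedes $v$ independently with probability $t$. Let $T$ be the set of vertices of $L_v$ preceding $v$.

If $v$ is outer, then $c_v=\kappa(T)$. Otherwise $c_v=1+\kappa(T)$, and $\kappa(T)$ does not depend on whether $u$ is included in $T$. Lemma 2 therefore gives
$$60\,\mathbb E(c_v-1)\le 3n_v-24\cdot\mathbf 1_{v\text{ outer}}+3\varphi_2(v)+2\varphi_3(v),$$
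where $n_v$ is the number of outer edges from $v$ to $V'$. Summing over $v$ and using Lemma 1, we obtain
$$60\tau\le 6(\delta-\varepsilon)+3\sum_{v\in V'}\varphi_2(v)+2\sum_{v\in V'}\varphi_3(v).\tag{1}$$

We will bound the $\varphi_j$ by degrees in the links of the vertices of $W$. First we bound sums of such degrees by stresses.

### 6.2 Degree sums

For $w\in W$ put $\delta_w=s_4(P\cup G(\operatorname{st}w))-s_4(P)$. Then $0\le\delta_w\le\delta$.

Let $X$ be a subgraph of $L_w$. For $x\in V(X)$, let $d_X(x)$ be its degree in $X$, and let $p_X(x)$ be the number of edges of $X$ at $x$ that lie in $P$. Put
$$\alpha_X(x)=(d_X(x)-3)^+-(p_X(x)-3)^+,\qquad
\alpha^*_X(x)=\begin{cases}d_X(x)-p_X(x),&x\in P,\\ (d_X(x)-3)^+,&x\text{ outer}.\end{cases}$$
Then $0\le\alpha_X\le\alpha_X^*$, and the two functions agree at outer vertices.

**Lemma 3.**

*(a) $\sum_x\alpha_X(x)\le2\delta_w+3(|V(X)|-4)^+$.*

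*(b) If $w\in P$, then $\sum_x\alpha^*_X(x)\le2\delta_w+3|V(X)\setminus V(P)|$.*

*Proof.* (a) We first show that every graph $Y$ on $m$ vertices satisfies
$$2s_3(Y)\le\sum_y(\deg y-3)^+\le2s_3(Y)+3(m-4)^+.\tag{2}$$

For the left inequality, add the vertices in a random order, as in the rank estimates of Villányi [V]. The number of earlier neighbours of a vertex of degree $r$ is uniform on $\{0,\dots,r\}$. For $r\le3$ the vertex adds no stress. For $r>3$ its expected contribution to $s_3$ is at most $\frac{(r-3)(r-2)}{2(r+1)}\le\frac{r-3}2$.

The right inequality is trivial for $m\le4$. For $m>4$, delete $s_3(Y)$ edges to obtain a stress-free graph. This lowers the middle sum by at most $2s_3(Y)$. Then add edges until the graph is minimally 3-rigid. It now has $3m-6$ edges and minimum degree at least 3, so its sum is $3m-12$. This proves (2).

Let $X_0$ be the spanning subgraph of $X$ formed by its edges in $P$. A stress of $w*X$ that is supported in $P$ is a stress of $w*X_0$. Hence
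$$\delta_w\ge s_4(w*X)-s_4(w*X_0)=s_3(X)-s_3(X_0).$$
Now apply the right half of (2) to $X$ and the left half to $X_0$.

(b) Let $e$ be the number of outer edges of $X$. Let $S=\sum\min(3,d_X(x))$, summed over the outer vertices of $X$. Then $\sum_x\alpha_X^*(x)=2e-S$.

Obtain $X'$ from $X$ by deleting the outer vertices with $d_X(x)<3$. Counting the outer edges and vertices of $P\cup(w*X')$ gives $\delta_w\ge e-S$. So $2e-S\le2\delta_w+S$, and $S\le3|V(X)\setminus V(P)|$. ∎

If $w\in P$, put $\alpha_w=\alpha^*_{L_w}$ and let $\varepsilon_w$ be the number of outer neighbours of $w$. If $w$ is outer, put $\alpha_w=\alpha_{L_w}$ and $\varepsilon_w=\deg w-4$. In both cases Lemma 3 gives
$$\sum_{x\in V(L_w)}\alpha_w(x)\le2\delta_w+3\varepsilon_w.\tag{3}$$
We extend all these functions by zero outside their domains.

### 6.3 Motions of punctured links

When $W=\{w_1,w_2\}$, we use the following notation.

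- $N$ is the set of common neighbours of $w_1$ and $w_2$ in $G$.
- $C\subseteq N$ is the vertex set of $\operatorname{lk}(w_1w_2)$. It is empty if $w_1w_2$ is not an edge.
- $X=L_{w_1}\cap G(\operatorname{st}w_2)$. Its vertex set is $N$, together with $w_2$ if $w_1w_2$ is an edge.
- $\eta_v=1$ if $v\in C$ and the edge $vw_2$ is outer. Otherwise $\eta_v=0$.

For $k\le1$ put $\eta_v=0$.

**Lemma 4.** *Let $v\in V'$.*

*(a) $\varphi_3(v)\le\sum_{w\in W}\alpha_w(v)-\eta_v$.*

*(b) If $v$ has at most one neighbour in $W$, then $\varphi_2(v)=0$. Otherwise $\varphi_2(v)\le\alpha_X(v)$.*

*Proof.* (a) Suppose we add a vertex with $r$ edges, of which $p$ go to pinned vertices. Extending motions by zero shows that $m_3$ drops by at most $r-p$. If the new vertex is unpinned, counting unknowns and equations shows that $m_3$ also drops by at most $r-3$.

Let $w\in W$ be a vertex of $L_v$. In $L_v$ it has $r=d_{L_w}(v)\ge3$ neighbours, of which $p=p_{L_w}(v)$ are pinned. If $w$ is itself pinned, then $p\ge3$, since $u$ and the two vertices of $\operatorname{lk}(uvw)$ are pinned. So restoring $w$ with all its edges lowers $m_3$ by at most
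$$r-\max(3,p)=\alpha_{L_w}(v)\le\alpha_w(v).$$

If both $w_1$ and $w_2$ lie in $L_v$, restore $w_1$ first. The only change occurs for $v\in C$, when $w_1$ is restored without its edge to $w_2$. This worsens neither bound. If $w_2$ is unpinned, that is, if $\eta_v=1$, it improves both bounds by one.

(b) Put $H=L_v-W$ and $Q=Q_v\setminus W$. If $v\in P$, then $|Q|\ge2$. So in all cases $\varphi_2(v)\le m_2(H,\emptyset)-3$, and $\varphi_2(v)=0$ if $H$ is 2-rigid. This proves the first assertion.

Now let $w_1,w_2\in L_v$. Let $Y$ be the set of their common neighbours in $L_v$, and let $s=|Y|$. Then $d_X(v)=s+1$ if $w_1w_2$ is an edge of $L_v$, and $d_X(v)=s$ otherwise.

*Suppose $s\le1$.* Then $w_1w_2\notin L_v$. In a triangulated 2-sphere, a separating set of at most three vertices spans a 3-cycle. So $H-Y$ is connected.

For $x\in H-Y$, the graph of the star of $x$ in $K_v$, with $W$ deleted, is a wheel or a fan. It is therefore 2-rigid. These graphs cover all vertices of $H$, and those of adjacent vertices share an edge. Hence $H$ is 2-rigid.

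*Suppose $s\ge2$.* Number $Y=\{y_1,\dots,y_s\}$ cyclically around $w_1$. The paths $w_1y_iw_2$ cut the sphere $K_v$ into $s$ quadrilaterals $w_1y_iw_2y_{i+1}$. If $w_1w_2\in L_v$, then one quadrilateral consists of the two triangles on this edge; we discard it.

Consider a remaining quadrilateral, with $m$ vertices and $3m-7$ edges. Identify $w_1$ with $w_2$ and merge the two pairs of parallel boundary edges. No interior vertex is a common neighbour, so the result is a simple planar graph with $m-1$ vertices and $3(m-1)-6$ edges. It is maximal planar, hence 3-rigid. Deleting the merged vertex leaves a 2-rigid subgraph of $H$ containing $y_i$ and $y_{i+1}$.

These subgraphs cover $V(H)$. Let $R$ be the graph on $Y$ that has the edge $y_iy_{i+1}$ for each remaining quadrilateral. Restriction to $Y$ embeds the planar motions of $H$ into those of $R$.

If $w_1w_2\in L_v$, then $R$ is a path. Otherwise it is a cycle, or a single edge when $s=2$. In each case
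$$\varphi_2(v)\le m_2(R,\emptyset)-3=(d_X(v)-3)^+.$$
This suffices if $p_X(v)\le3$.

If $p_X(v)>3$, then $Y\cap Q\neq\emptyset$. A spanning forest of $R$ rooted at $Y\cap Q$ gives one independent constraint for each unpinned vertex. So
$$\varphi_2(v)\le m_2(R,Y\cap Q)\le|Y\setminus Q|\le d_X(v)-p_X(v)=\alpha_X(v).\qquad∎$$

### 6.4 Conclusion

**For $k=0$,** inequality (1) reads $60\tau\le6\delta$.

**For $k=1$,** we have $\varepsilon_w\le\varepsilon$. By (1), (3) and Lemma 4,
$$60\tau\le6(\delta-\varepsilon)+2(2\delta_w+3\varepsilon_w)\le10\delta.$$

**For $k=2$,** label $W$ so that $w_2$ is outer if either vertex is outer. Write $\delta_i=\delta_{w_i}$, and put
$$a_1=\alpha_{w_1}(w_2),\qquad a_2=\alpha_{w_2}(w_1),\qquad \eta=\sum_v\eta_v.$$
Let $\chi=1$ if $w_1w_2$ is an edge and $w_2$ is outer, and let $\chi=0$ otherwise. Then $\varepsilon_{w_1}+\varepsilon_{w_2}\le\varepsilon+\chi$. By (3) and Lemma 4(a),
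$$\sum_{v\in V'}\varphi_3(v)\le2\delta_1+2\delta_2+3\varepsilon+3\chi-a_1-a_2-\eta.$$

The graph $X$ contains every edge of $L_{w_1}$ at $w_2$. So Lemmas 3 and 4(b) give
$$\sum_{v\in V'}\varphi_2(v)\le2\delta_1+3q-a_1.$$
Here we may take $q=|V(X)\setminus V(P)|$ if $w_1\in P$, and we may take $q=(|V(X)|-4)^+$ if $w_2$ is outer.

Substituting in (1) and using $\delta_i\le\delta$, we get
$$60\tau\le20\delta+D,\qquad D=9q+6\chi-5a_1-2a_2-2\eta-9(\delta-\delta_1).$$
We claim that $D\le2$ for a suitable choice of $q$.

*Case 1: $w_1,w_2\in P$.* Take $q=|N\setminus V(P)|$, and let $c=|C\setminus V(P)|$. Then $\chi=0$ and $a_1,a_2,\eta\ge c$.

The graph $P\cup G(\operatorname{st}w_1)$ is 4-rigid and contains $w_2$ and $N$. It omits the $q-c$ edges from $w_2$ to the outer vertices of $N\setminus C$. So $\delta-\delta_1\ge q-c$, and $D\le0$.

*Case 2: $w_2$ is outer and $w_1w_2$ is not an edge.* Take $q=(|N|-4)^+$. The vertex $w_2$ is not in $P\cup G(\operatorname{st}w_1)$, and it has $|N|$ neighbours in the rigid graph $G(\operatorname{st}w_1)$. So $\delta-\delta_1\ge q$. Since $\chi=0$, we get $D\le0$.

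*Case 3: $w_2$ is outer and $w_1w_2$ is an edge.* Let $\ell=|C|\ge3$, and let $p$ be the number of $v\in C$ for which $vw_1$ is an edge of $P$. Then
$$\chi=1,\qquad a_1=\ell-3,\qquad a_2=\ell-\max(3,p),\qquad\eta=\ell.$$
The edges from $w_2$ to $N\setminus C$ join vertices of $\operatorname{st}w_1$ and are not in $P\cup G(\operatorname{st}w_1)$. So $\delta-\delta_1\ge|N|-\ell$.

We may take $q=|N|-3$. If $p>4$, then $w_1\in P$, and the other choice gives $q\le|N|+1-p$. Thus we may assume $q\le|N|+1-\max(4,p)$. This gives
$$D\le30-9\max(4,p)+2\max(3,p)\le2.$$

In all cases $60\tau\le20\delta+2$. Since $\tau$ and $\delta$ are integers, $3\tau\le\delta$. ∎

## 7. Consequences and sharpness

If $\tau=0$, then $M$ is built on $K_u\times I$ with 2- and 3-handles only. So $|\Delta|$ is a pseudocompression body with top $K_u$. This proves the first and last assertions of Corollary C.

In general, $\bigsqcup K_w$ arises from $\Sigma$ by compressing and discarding spheres. Hence
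$$b(K_u)+2\tau\ge\sum_{w\in W}b(K_w),\tag{4}$$
and the two sides have the same parity. If $\tau=0$ and $K_u$ is orientable, then every $K_w$ is orientable.

We use two results of [BS]. By Proposition 5.3 there, every pseudocompression body has a triangulation that is relatively minimal at its top cone point. By Proposition 5.4, surfaces with $b_1\ge b_2\ge\cdots$ are the singular links of a pseudocompression body if and only if the following conditions hold.

> $(*)$ The sum $\sum b_i$ is even and $b_1\ge\sum_{i\ge2}b_i$. If $K_1$ is orientable, then so are all the $K_i$. If it is not, then $b_1$ exceeds the sum of the $b_i$ over the orientable $K_i$.

Let $\widehat T$ and $\widehat K$ be triangulations with $g_2=6$ of the coned-off solid torus and the coned-off solid Klein bottle. Recall that connected sum adds $g_2$, and replaces the links of identified vertices by their connected sum.

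### Sharpness of Theorem B and Corollary C

For each $k$ we give an example with $\delta=\binom{5-k}2$ that is not a pseudocompression body. Such an example has $\tau\ge1$, and so $\tau=1$ by the inequality just proved.

For $k\le2$, let $u$ be the singular vertex of $\widehat T$. Form the connected sum of $\widehat T$ with the complex in the table, without identifying two singular vertices.

| $k$ | Summand | $\delta$ | Obstruction |
|---|---|---|---|
| 0 | Walkup's $S^2\times S^1$ with $g_2=10$ [W] | 10 | not simply connected |
| 1 | $\widehat K$ | 6 | $(*)$ fails |
| 2 | one-vertex suspension of the 6-vertex $\mathbb{RP}^2$ | 3 | $(*)$ fails |

For $k=3$, take 15 vertices $r,s,t$ and $w_i,x_i,y_i,z_i$, where $i\in\mathbb Z/3$. Let $A$ be generated by the tetrahedron $tw_1w_2w_3$ and, for each $i$, the seven tetrahedra
$$w_iw_{i+1}*\{rs,\ sx_i,\ x_it,\ ry_i,\ y_iz_i\},\qquad w_ix_iy_iz_i,\qquad w_ix_iz_it.$$
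The link of $w_1$ is a surface with 11 vertices, 25 edges and 13 triangles. Its boundary is the single cycle
$$r,\ y_1,\ x_1,\ s,\ x_3,\ t,\ z_1,\ w_2,\ w_3,\ z_3,\ y_3.$$
The links of $w_2$ and $w_3$ are isomorphic to it by symmetry. All other vertex links are discs.

Of the 52 edges of $A$, only $rs$ is interior. So $\partial A$ is a closed connected surface with 15 vertices and 51 edges, and $b(\partial A)=4$.

Thus $\Delta=A\cup(u*\partial A)$ is a normal pseudomanifold with $\delta=1$. Its singular vertices are $u,w_1,w_2,w_3$, with $b=4,2,2,2$. So $(*)$ fails.

This completes the proofs of Theorem B and Corollary C. ∎

### Proof of Corollary D

**(a)** Let $u$ be the vertex with link $K_1$. Orientability forces $\tau\ge1$, so Theorem B with $k=1$ gives $g_2\ge3b_1+6$.

For the upper bound, note that $b_2$ is even. Let $F$ be the orientable surface with $b(F)=b_2-2$. There is a pseudocompression body with top $K_1$, with $g_2=3b_1$, and with a second vertex $w$ whose link is $F$, all other vertices being nonsingular. Form its connected sum with $\widehat K$, identifying $w$ with the singular vertex of $\widehat K$. The result has singular links $K_1,K_2$ and $g_2=3b_1+6$.

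**(b)** Theorem B with $k=2$ gives $g_2\ge3b_1+3\tau$. By (4), $\tau\ge\frac12(b_2+b_3-b_1)^+$. This proves the lower bound.

Consider the two equality cases. If $b_1\ge b_2+b_3$, then $(*)$ holds and the value $3b_1$ is attained.

Otherwise, for $\{i,j,l\}=\{1,2,3\}$, choose a surface $F_{ij}$ with $b(F_{ij})=\frac12(b_i+b_j-b_l)>0$ and with the same orientability as the $K_i$. The parity hypotheses make this possible. Triangulate $F_{ij}$ with a vertex adjacent to all others, as in the proof of [BS, Proposition 5.3]. The one-vertex suspension at that vertex has $g_2=3b(F_{ij})$, and its two singular vertices are adjacent.

Take the boundary of the simplex $w_1w_2w_3xy$. Attach the suspension of $F_{ij}$ by connected sum along the facet $w_iw_jxy$, matching its singular vertices with $w_i$ and $w_j$. The link of $w_i$ becomes $F_{ij}\#F_{il}\cong K_i$, and $g_2=\frac32(b_1+b_2+b_3)$. ∎

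### Problem 5.5 of [BS]

This problem asks whether a relatively minimal complex whose singular links satisfy $(*)$ must be a pseudocompression body. The answer is no.

The Datta–Nilakantan complex $N_3$ is relatively minimal. Its singularities are a torus vertex $u$ and four $\mathbb{RP}^2$ vertices [BS, §6]. Subdivide facets until some facet has $u$ as its only singular vertex. Along that facet, form the connected sum with $\widehat K$, identifying the two singular vertices. The result $\Delta$ is relatively minimal. Its singular links are non-orientable with $b=4,1,1,1,1$, so they satisfy $(*)$.

If $\Delta$ were a pseudocompression body, its top would be at $u$. The complement of the four $\mathbb{RP}^2$ vertices would then be simply connected.

However, the orientation character of the nonsingular part of $N_3$ is nontrivial and vanishes on the torus link. So $N_3$ minus these four vertices has a nontrivial fundamental group. This group survives as a free factor under the connected sum, which is a contradiction.

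## 8. Proof of Theorem E

We use two known results.

- **(S)** A connected homology manifold of dimension at least three with $g_2\le3$ is a sphere. See [W, K, NN, Z], and [BSa] for $g_2=3$.
- **(T)** Theorem E holds for $d=3$ [BS, Theorem 7.1].

By undoing facet subdivisions, we may assume that $\Delta$ has no vertex of degree $d+1$.

**Step 1: the graph.** Choose a maximal face $\sigma$ whose link $K$ is not a sphere, allowing $\sigma=\emptyset$. Then $K$ is a connected homology manifold of dimension at least two with $g_2(K)\le3$. By (S), $K$ is a surface. Hence $K\cong\mathbb{RP}^2$ and $|\sigma|=d-2$.

Theorem A now gives $G(\Delta)=G(\operatorname{st}\sigma)$. A vertex of degree 3 in $K$ would have degree $d+1$ in $\Delta$. So $K$ has no vertex of degree 3.

**Step 2: a candidate for $\Delta$.** Identify mod 2 chains with elements of $\mathbb F_2[V(\Delta)]/(x^2:x\in V(\Delta))$. Write $[\Lambda]$ for the sum of the facets of a pure complex $\Lambda$. In this notation, the one-vertex suspension at $w$ with new vertex $i$ is multiplication by $i+w$.

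For $i\in\sigma$, the complex $\operatorname{lk}(\sigma\setminus i)$ is a normal 3-pseudomanifold with graph $i*G(K)$. It has $g_2=3$, it is singular at $i$, and it has no vertex of degree 4. By (T) it is a one-vertex suspension, and $i$ is one of its two suspension points. So
$$[\operatorname{lk}(\sigma\setminus i)]=(i+w_i)[K]$$
for some vertex $w_i$ of $K$. The vertex $w_i$ is adjacent to all other vertices in this suspension, and hence also in $K$.

Let $\Delta_0$ be the iterated one-vertex suspension with
$$[\Delta_0]=\prod_{i\in\sigma}(i+w_i)\,[K].$$
Its graph is also $G(\operatorname{st}\sigma)$. It remains to prove that $\Delta=\Delta_0$.

**Step 3: a difference forces six vertices.** Write
$$[\Delta]+[\Delta_0]=\sum_{\rho\subseteq\sigma}\Big(\prod_{i\in\sigma\setminus\rho}i\Big)c_\rho ,$$
where $c_\rho$ is a $(|\rho|+2)$-chain whose simplices are cliques of $G(K)$. By construction, $c_\rho=0$ for $|\rho|\le1$. Since the left side is a cycle, $\partial c_\rho=\sum_{i\in\rho}c_{\rho\setminus i}$.

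Suppose $\Delta\ne\Delta_0$, and choose a minimal $\rho$ with $c_\rho\ne0$. Then $c_\rho$ is a cycle of dimension at least 4. Its graph embeds in $\mathbb{RP}^2$, so it has a vertex of degree at most 5. The link of that vertex in $c_\rho$ is a nonzero cycle of dimension at least 3 on at most five vertices. It is therefore the boundary of a 4-simplex. Hence $|\rho|=2$, and $G(K)$ contains a complete graph on six vertices.

By Euler's formula, this complete graph cuts $\mathbb{RP}^2$ into ten triangular discs. Fix $i\in\rho$. The vertex $w_i$ is one of the six, because the complete graph on seven vertices does not embed in $\mathbb{RP}^2$.

Any further vertex of $K$ is adjacent to $w_i$, so it lies inside a disc $w_ixy$. Deleting $w_i$ from that disc leaves a triangulated polygon with side $xy$ and no interior vertices. This polygon has a vertex of degree 2 other than $x$ and $y$. That vertex has degree 3 in $K$, contrary to Step 1.

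So $K$ is the 6-vertex $\mathbb{RP}^2$, and $c_\rho$ is the boundary of the simplex on $V(K)$.

**Step 4: the contradiction.** Write $\rho=\{i,j\}$. We first find a tetrahedron $\theta$ that occurs in both $w_i[K]$ and $w_j[K]$. This is clear if $w_i=w_j$. Otherwise, the automorphism group of $K$ is transitive on pairs of vertices, so $\{w_i,w_j\}$ is the link of some edge $xy$. Take $\theta=w_iw_jxy$.

In both $\Delta$ and $\Delta_0$, the $(d-1)$-face $(\sigma\setminus\rho)\cup\theta$ lies in the two facets $(\sigma\setminus i)\cup\theta$ and $(\sigma\setminus j)\cup\theta$. But $c_\rho$ has a simplex containing $\theta$. So this face lies in a third facet of $\Delta$ or of $\Delta_0$, which is impossible in a pseudomanifold.

Hence $\Delta=\Delta_0$. ∎
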